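\documentclass[11pt, a4paper]{article}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{Primes That Are Not Conductors of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove unconditionally that a positive proportion of the prime numbers are not the conductor of any elliptic curve over~$\QQ$. This answers a question of Howe and Joshi, who obtained infinitely many such primes under a conjecture of Cohen--Lenstra type. The article has three parts: (1)~local restrictions, (2)~counting, (3)~applications.
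In~(1), we show that congruences on a prime conductor determine how $2$, $3$ and~$7$ decompose in the cubic $2$-division field.
In~(2), we bound the number of cubic fields of discriminant $\pm p$ or~$\pm4p$ with prescribed decomposition at finitely many primes, where $p$ runs through the primes of an arithmetic progression.
In~(3), we deduce that the primes which are not conductors have lower density at least $1/243$ among all primes, and at least $1/9$ among those congruent to $31$ modulo~$504$. We also obtain results on class groups and on discriminants of cubic polynomials.

MS Classification: 11G05 (primary), 11N36, 11R16, 11R29
\end{abstract}

\section{Introduction}

We call a prime number $p$ a {\em conductor} if there is an elliptic curve $E/\QQ$ of conductor~$p$. With such a curve comes the cubic \'etale algebra
$$K_E=\QQ[x]/(4x^3+b_2x^2+2b_4x+b_6)$$
of its points of order~$2$, where the $b_i$ are the usual invariants of a minimal Weierstrass equation. Our aim is to show that there are too few possibilities for~$K_E$ to account for all primes. The results are of three kinds:

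\begin{enumerate}[(1)]
\item \underline{Local results:}

For $p$ in suitable residue classes modulo $504=8\cdot9\cdot7$, the algebra $K_E$ is a field in which the decomposition of $2$, $3$ and~$7$ is more restricted than its discriminant alone would imply.

\item \underline{Counting results:}

On average over $p$ in an arithmetic progression, the number of cubic fields of discriminant $\pm p$ or $\pm 4p$ obeying such restrictions is at most four times the expected number.

\item \underline{Applications:}

A positive proportion of all primes are not conductors. Two further consequences concern the class group of $\QQ(\sqrt{-p})$ and monic cubic polynomials of discriminant~$-p$.
\end{enumerate}

The precise statements follow, together with their relation to earlier work.

\subsection{Local results}

The use of $K_E$ to exclude conductors goes back to Ogg~\cite{Ogg}. Setzer~\cite{Setzer} showed that a curve of prime conductor $p\equiv\pm1\pmod 8$ without a rational point of order~$2$ can only exist if $3$ divides the class number of $\QQ(\sqrt p)$ or of $\QQ(\sqrt{-p})$. Brumer and Kramer~\cite{BK} refined this analysis, and Kedlaya and Medvedovsky~\cite{KM} treated it in terms of dihedral representations modulo~$2$. We use the following version.

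\begin{thm}\label{thm:local}
Let $p\equiv7\pmod 8$ be a prime, and let $E/\QQ$ be an elliptic curve of conductor~$p$ and minimal discriminant~$\Delta$. Then $\Delta=\pm p$, and $K_E$ is a field with the same discriminant as $\QQ(\sqrt\Delta)$. Moreover:
\begin{enumerate}[(a)]
\item If $\Delta=-p$, then $2$ splits completely in~$K_E$.
\item If $\Delta\equiv4$ or $7\pmod 9$, then $3$ is inert in~$K_E$.
\item If $\Delta\equiv4\pmod 7$, then $7$ is inert in~$K_E$.
\end{enumerate}
\end{thm}

The equality $\Delta=\pm p$ is a theorem of Mestre and Oesterl\'e~\cite{MO}, and the description of $K_E$ at~$2$ is classical (see \cite{Setzer,BK}). Parts (b) and~(c) are elementary. They are local obstructions to the solubility of a cubic Thue equation, of the kind that occurs in the work of Alp\"oge, Bhargava and Shnidman on monogenic cubic fields~\cite{ABS}; see~\cite{BGR} for the link between prime conductors and Thue equations. Each of (b) and~(c) discards one third of the candidate fields, and our argument needs both (see Remark~\ref{rem:needed}).

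\subsection{Counting results}

\begin{setup}\label{setup:count}
Let $\epsilon\in\{\pm1\}$, let $m$ be a positive multiple of~$24$, and let $\delta$ be an integer coprime to~$m$. Let $S$ and $I$ be disjoint sets of prime divisors $\ell$ of~$m$ for which $\delta$ is a square in~$\ZZ_\ell$. Put
$$\tau=(1/3)^{\#S}(2/3)^{\#I},\qquad c_{+1}=1/6,\qquad c_{-1}=1/2.$$
For a prime $p$ with $\epsilon p\equiv\delta\pmod m$, let $n(p)$ be the number of isomorphism classes of cubic fields with the same discriminant as $\QQ(\sqrt{\epsilon p})$ in which the primes of~$S$ split completely and the primes of~$I$ are inert. For all other primes put $n(p)=0$.
\end{setup}

The Davenport--Heilbronn theorem~\cite{DH} suggests that $n(p)$ has mean value $c_\epsilon\tau$ over the primes of the progression. We prove the following upper bound.

\begin{thm}\label{thm:count}
Assume Set-up~\ref{setup:count}. As $X\to\infty$,
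$$\sum_{p\le X}n(p)\le\big(4c_\epsilon\tau+o(1)\big)\frac{X}{\varphi(m)\log X}.$$
\end{thm}

The strategy of applying an upper bound sieve to cubic discriminants is that of Belabas and Fouvry~\cite{BF}, who used it to show that the class number of $\QQ(\sqrt p)$ is prime to~$3$ for a positive proportion of the primes $p\equiv1\pmod4$. The factor~$4$ reflects the level of distribution~$1/2$ obtained by Taniguchi and Thorne~\cite{TT}; see also Bhargava, Taniguchi and Thorne~\cite{BTT}. The local specifications in~\cite{BTT} concern the completions of a cubic field, and these do not determine its discriminant modulo $7$ or~$9$. We therefore give a complete proof. It combines the Poisson summation argument of~\cite{TT} with averaging over the group, as in \cite{Shintani,BST}.

\subsection{Application to a question of Howe and Joshi}

Howe and Joshi ask whether infinitely many primes fail to be conductors, and they conjecture that the conductors have density zero among the primes \cite[\S1]{HJ}. They obtain a positive answer to the question by assuming a form of the Cohen--Lenstra heuristics for the fields $\QQ(\sqrt{\pm p})$ \cite[Conjecture~3.18]{HJ}. To our knowledge, no unconditional proof was available. The main result of this article is the following.

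\begin{thm}\label{thm:main}
Among the primes $p\equiv a\pmod{504}$, those that are not the conductor of an elliptic curve over~$\QQ$ have lower density
\begin{enumerate}[(a)]
\item at least $1/9$ if $a\in\{31,95,263,367\}$,
\item at least $1/27$ if $a\in\{151,311,319,479\}$.
\end{enumerate}
In particular, infinitely many primes are not conductors, and their lower density among all primes is at least $1/243$.
\end{thm}

For all these primes, the modular Jacobian $J_0(p)$ has no elliptic quotient over~$\QQ$. We do not prove the density zero conjecture, and Remark~\ref{rem:limit} explains why the method is not expected to reach it.

\subsection{Application to class groups and cubic polynomials}

Theorem~\ref{thm:count} is too weak to produce primes $p$ for which the class number of $\QQ(\sqrt{-p})$ is prime to~$3$, because $4c_{-1}=2$. It does give the following two statements.

\begin{cor}\label{cor:class}
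Among the primes $p\equiv7\pmod8$, those for which the class number of $\ZZ[\frac12,\sqrt{-p}]$ is prime to~$3$ have lower density at least~$1/3$.
\end{cor}

\begin{cor}\label{cor:monic}
Let $a\in\{47,71\}$. Among the primes $p\equiv a\pmod{72}$, those for which $-p$ is not the discriminant of a monic cubic polynomial in $\ZZ[x]$ have lower density at least~$1/9$.
\end{cor}

\subsection{Notation and conventions}

The letters $p$ and $\ell$ are reserved for primes, and $q$ for squarefree positive integers. We write $\varphi$ for Euler's function and $\omega(q)$ for the number of prime factors of~$q$. The lower density of a set of primes $A$ within a set of primes $B\supseteq A$ is the limit inferior of $\#\{p\in A:p\le X\}/\#\{p\in B:p\le X\}$.

For a ring $R$, let $V(R)\cong R^4$ be the module of binary cubic forms $F=ax^3+bx^2y+cxy^2+dy^3$, with discriminant
$$\Disc F=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd.$$
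The group $\GL_2(R)$ acts by $(\gamma F)(x,y)=\det(\gamma)^{-1}F((x,y)\gamma)$, and $\Disc(\gamma F)=\det(\gamma)^2\Disc F$. We give $V(\RR)$ the Lebesgue measure and $V(\ZZ_\ell)$ the Haar measure of total mass~$1$. Implied constants may depend on the data of Set-up~\ref{setup:count}, on test functions and on small exponents, but never on~$X$.

\section{The $2$-division field}\label{sec:local}

This section contains the proof of Theorem~\ref{thm:local}.

\subsection{Monic cubic polynomials at $2$, $3$ and $7$}

\begin{lem}\label{lem:inert}
Let $f\in\ZZ_\ell[x]$ be a monic cubic polynomial whose discriminant $D$ is a square in $\ZZ_\ell^\times$. Then $f$ is irreducible modulo~$\ell$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\ell=2$;
\item $\ell=3$ and $D\not\equiv4\pmod9$;
\item $\ell=7$ and $D\equiv2\pmod7$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $f$ is reducible modulo~$\ell$. By Hensel's lemma, $f$ has a root in~$\ZZ_\ell$. As $D$ is a square, all three roots $e_1,e_2,e_3$ then lie in~$\ZZ_\ell$. The differences $u=e_1-e_2$, $v=e_2-e_3$ and $w=e_3-e_1$ are units with
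$$u+v+w=0,\qquad D=(uvw)^2.$$

(a) A sum of three units of $\ZZ_2$ is not zero.

(b) Three units of $\ZZ_3$ with sum zero are congruent to each other modulo~$3$. After changing all signs if necessary, we have $u=1+3u'$, $v=1+3v'$ and $w=1+3w'$ with $u'+v'+w'=-1$. Thus $uvw\equiv1+3(u'+v'+w')=-2\pmod9$, which gives $D\equiv4\pmod9$.

(c) With $t=v/u$ we have $D=u^6\big(t(t+1)\big)^2$, and $u^6\equiv1\pmod7$. For $t\equiv1,2,3,4,5$ the product $t(t+1)$ is congruent to $2,-1,-2,-1,2$, respectively. Hence $D\equiv1$ or $4\pmod7$.
\end{proof}

\begin{rem}
No other prime behaves in this way. For $\ell\ne2,3,7$ and $c\in\FF_\ell^\times$, the smooth plane cubic $uv(u+v)=cz^3$ has three points with $z=0$, and it has more than three points over~$\FF_\ell$. This follows from Hasse's bound if $\ell\ge11$, and from the bijectivity of cubing if $\ell=5$. By Hensel's lemma, every square in $\ZZ_\ell^\times$ is therefore the discriminant of a monic cubic with three roots in~$\ZZ_\ell$.
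\end{rem}

\subsection{Curves of prime conductor}

We rely on two known results. The first was proved for modular elliptic curves, and it applies to all curves of prime conductor by the modularity of semistable curves \cite{Wiles,TW}.

\begin{thm}\label{thm:known}
Let $E/\QQ$ have prime conductor~$p$, and assume that $p-64$ is not a square.
\begin{enumerate}[(a)]
\item {\rm(Mestre--Oesterl\'e \cite[Th\'eor\`eme~2]{MO})} If $p\notin\{11,17,19,37\}$, then the minimal discriminant of~$E$ is~$\pm p$.
\item {\rm(Setzer \cite[Theorem~2]{Setzer})} If $p\notin\{2,3,17\}$, then $E$ has no rational point of order~$2$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:local}.]
None of the primes excluded in Theorem~\ref{thm:known} is congruent to $7$ modulo~$8$. So $\Delta=\pm p$ and $K_E$ is a field. Choose a minimal equation
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.$$
Recall that $b_2=a_1^2+4a_2$, $b_4=2a_4+a_1a_3$, $b_6=a_3^2+4a_6$ and
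$$\Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6$$
with $b_8\in\ZZ$. The polynomial $\psi(x)=4x^3+b_2x^2+2b_4x+b_6$ has discriminant $16\Delta$. Thus $K_E$ is generated by a root of
$$f(x)=16\,\psi(x/4)=x^3+b_2x^2+8b_4x+16b_6,$$
which has discriminant $D=2^8\Delta$. As $\Delta$ is squarefree, the discriminant of $K_E$ is $\Delta$ times a power of~$4$.

If $a_1$ were even, then $4\mid b_2$ and $2\mid b_4$, so that $\Delta\equiv-27b_6^2\pmod8$. Since $\Delta$ is odd, this would give $\Delta\equiv5\pmod 8$, whereas $\Delta\equiv\pm1\pmod 8$. Hence $b_2$ is odd and $f\equiv x^2(x+1)\pmod2$. The simple root lifts to~$\ZZ_2$, and consequently
$$K_E\otimes\QQ_2\cong\QQ_2\times\big(\QQ(\sqrt\Delta)\otimes\QQ_2\big).$$
It follows that $K_E$ and $\QQ(\sqrt\Delta)$ have the same discriminant. If $\Delta=-p$, then $\Delta\equiv1\pmod8$ is a square in~$\QQ_2$, which proves~(a).

If $\Delta\equiv4$ or $7\pmod9$, then $D\equiv4\Delta\equiv7$ or $1\pmod9$. If $\Delta\equiv4\pmod7$, then $D\equiv4\Delta\equiv2\pmod7$. In both cases $D$ is a square unit at the prime in question, so (b) and~(c) follow from Lemma~\ref{lem:inert}.
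\end{proof}

\section{Counting cubic fields of discriminant $\pm p$ or $\pm4p$}\label{sec:count}

In this section we prove Theorem~\ref{thm:count}. We first sieve binary cubic forms in dilates of a fixed bounded region. We then average over such regions in order to count $\GL_2(\ZZ)$-classes.

\begin{setup}\label{setup:forms}
In addition to Set-up~\ref{setup:count}, put $e=1$ if $\delta\equiv1\pmod4$ and $e=4$ otherwise, and let $M=em$. Let $\calS\subseteq V(\ZZ/M\ZZ)$ consist of the forms of discriminant $e\delta$ that split into linear factors modulo every $\ell\in S$ and are irreducible modulo every $\ell\in I$. Put $\sigma=\#\calS/M^4$. Let $\calP$ be the set of forms $F\in V(\ZZ)$ that are irreducible over~$\QQ$, reduce into~$\calS$, and satisfy $\Disc F=\epsilon ep$ for some prime~$p$.
\end{setup}

The set $\calP$ is stable under $\GL_2(\ZZ)$.

\subsection{Standard results on cubic forms and sieves}

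We use the following facts, for which we refer to~\cite{BST}.

\begin{thm}\label{thm:forms}
\begin{enumerate}[(a)]
\item {\rm(Levi, Delone--Faddeev)} The $\GL_2(\ZZ)$-classes of forms $F\in V(\ZZ)$ irreducible over~$\QQ$ are in discriminant-preserving bijection with the isomorphism classes of orders in cubic fields. The stabiliser of $F$ is the automorphism group of the order. For $\ell\nmid\Disc F$, the factorisation type of $F$ modulo~$\ell$ is the decomposition type of $\ell$ in the field.
\item {\rm(Davenport~\cite{Davenport})} The number of these classes with $0<\epsilon\Disc F\le X$ is asymptotic to $\frac{\pi^2}{12}c_\epsilon X$.
\end{enumerate}
\end{thm}

The fields counted by $n(p)$ have discriminant $\epsilon ep$. This is not a square, so they have no non-trivial automorphisms. Their rings of integers therefore give $n(p)$ distinct classes in~$\calP$ of discriminant $\epsilon ep$, each with trivial stabiliser.

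We also need Selberg's sieve in the following form (see \cite[Theorem~3.2 and Lemma~5.4]{HR}).

\begin{thm}\label{thm:selberg}
Consider a finite set with non-negative weights, and a subset $A_\ell$ for each prime $\ell\nmid m$. Suppose that, for all $q$ coprime to~$m$, the total weight of $\bigcap_{\ell\mid q}A_\ell$ is $g(q)W+r_q$, where $g$ is a fixed multiplicative function with $0<g(\ell)<1$ and $g(\ell)=\ell^{-1}+O(\ell^{-2})$. Then the total weight of the elements lying in no $A_\ell$ with $\ell<z$ is at most
$$\big(\mathfrak S+o(1)\big)\frac{W}{\log z}+\sum_{\substack{q<z^2\\(q,m)=1}}3^{\omega(q)}|r_q|,
\qquad\text{where }\ \mathfrak S=\frac m{\varphi(m)}\prod_{\ell\nmid m}\frac{1-g(\ell)}{1-\ell^{-1}}.$$
The term $o(1)$ depends only on $g$, $m$ and~$z$, and tends to zero as $z\to\infty$.
\end{thm}

\subsection{Local densities}

\begin{lem}\label{lem:density}
We have $\displaystyle\sigma=\frac{2\tau}{M}\prod_{\ell\mid m}(1-\ell^{-2})$.
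\end{lem}

\begin{proof}
By the Chinese remainder theorem, $\sigma$ is a product of measures of subsets of $V(\ZZ_\ell)$ for $\ell\mid m$. Let $\ell^k$ be the exact power of~$\ell$ dividing~$m$.

Among the forms over $\FF_\ell$ of non-zero discriminant, the numbers of those with three, one and no rational zeros are
$$(\ell-1)\binom{\ell+1}3,\qquad(\ell-1)(\ell+1)\frac{\ell^2-\ell}2,\qquad(\ell-1)\frac{\ell^3-\ell}3.$$
The corresponding subsets of $V(\ZZ_\ell)$ thus have measures $\lambda/6$, $\lambda/2$ and $\lambda/3$, where $\lambda=(1-\ell^{-1})(1-\ell^{-2})$. For the first and third type the discriminant is a square in~$\ZZ_\ell^\times$. For the second type its square root generates the unramified quadratic extension of~$\QQ_\ell$. The action of $\diag(1,u)$ with $u\in\ZZ_\ell^\times$ preserves measure and type, and multiplies the discriminant by~$u^2$. So, for each type, the discriminant is uniformly distributed in one coset of $(\ZZ_\ell^\times)^2$. Each of the two cosets that occur receives mass~$\lambda/2$, and within any residue class of squares the first and third type have proportions $1/3$ and~$2/3$. This accounts for the factor~$\tau$. It remains to compute the measure of the condition on the discriminant.

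\begin{enumerate}
\item \textbf{$\ell$ is odd:} Each coset consists of $\varphi(\ell^k)/2$ classes modulo~$\ell^k$. The measure is $\lambda/\varphi(\ell^k)=(1-\ell^{-2})\ell^{-k}$.

\item \textbf{$\ell=2$ and $e=1$:} The two cosets are $1+8\ZZ_2$ and $5+8\ZZ_2$, and each consists of $2^{k-3}$ classes modulo~$2^k$. The measure is $\frac3{16}\cdot2^{3-k}=2(1-2^{-2})2^{-k}$.

\item \textbf{$\ell=2$ and $e=4$:} Here $2\notin S\cup I$, and the condition is $\Disc F\equiv4\delta\pmod{2^{k+2}}$. In particular, $\Disc F\equiv12\pmod{16}$. If $F$ is zero or a cube modulo~$2$, we may assume, using $\SL_2(\ZZ)$, that $b,c,d$ are even. Then $\Disc F\equiv-27a^2d^2\equiv0$ or $4\pmod{16}$. So only the six forms over $\FF_2$ with a double and a simple zero contribute, and $\SL_2(\ZZ)$ permutes them transitively. For $F\equiv x^2y\pmod2$, write $a=2a'$, $c=2c'$, $d=2d'$. Then $b$ is odd and
$$\tfrac14\Disc F=b^2c'^2-16a'c'^3-2\big(b^3d'+54a'^2d'^2-18a'bc'd'\big).$$
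This is odd exactly when $c'$ is odd. As a function of~$d'$, the expression in brackets is an isometry of $\ZZ_2$ onto itself. Hence, for $c'$ odd, $\frac14\Disc F$ is uniformly distributed in~$\ZZ_2^\times$. The measure is $\frac6{16}\cdot\frac12\cdot2^{1-k}=2(1-2^{-2})2^{-k-2}$.
\end{enumerate}
Multiplying the local factors gives the formula.
\end{proof}

\subsection{The level of distribution}

The arguments of this subsection follow~\cite{TT}, with the congruence condition~$\calS$ added. For $\xi=(\xi_0,\dots,\xi_3)\in\ZZ^4$, let $|\xi|=\max_i|\xi_i|$ and $\xi\cdot F=\xi_0a+\xi_1b+\xi_2c+\xi_3d$. Define the cubic form
$$\xi^*(r,s)=\xi\cdot(rx+sy)^3=\xi_0r^3+3\xi_1r^2s+3\xi_2rs^2+\xi_3s^3,$$
and put
$$T_\ell(\xi)=\ell^{-4}\sum_{\substack{F\in V(\FF_\ell)\\ \Disc F=0}}\exp(2\pi i\,\xi\cdot F/\ell).$$
Let $\rho$ be the multiplicative function with $\rho(\ell)=\ell^{-1}+\ell^{-2}-\ell^{-3}$.

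\begin{lem}\label{lem:fourier}
We have $T_\ell(0)=\rho(\ell)$ and $|T_\ell(\xi)|\le2\ell^{-3}\gcd(\ell,\xi)\gcd(\ell,\Disc\xi^*)$.
\end{lem}

\begin{proof}
For a non-zero linear form $L$ over~$\FF_\ell$, taken up to scalars, let $W_L\subseteq V(\FF_\ell)$ be the plane of multiples of~$L^2$. These $\ell+1$ planes are pairwise complementary, and their union is the set of forms of discriminant zero. Therefore
$$T_\ell(\xi)=\ell^{-2}\,\#\{L:\xi\cdot W_L=0\}-\ell^{-3}.$$
If $\xi\equiv0\pmod\ell$, this equals $\rho(\ell)\le2/\ell$. Otherwise at most one $L=rx+sy$ is counted. If there is one, then $\xi^*$ and both its partial derivatives vanish at $(r,s)$ modulo~$\ell$, so that $\ell\mid\Disc\xi^*$. The bound follows in each case.
\end{proof}

\begin{prop}\label{prop:level}
Let $w$ be a smooth compactly supported function on $V(\RR)$, and let $0<\eta<1/2$. For $q$ coprime to~$m$, define $r_q$ by
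$$\sum_{\substack{F\in V(\ZZ),\ F\bmod M\in\calS\\ q\mid\Disc F}}w(F/X^{1/4})=\rho(q)\,\sigma X\int w+r_q.$$
Then the sum of $|r_q|$ over all such $q\le X^{1/2-\eta}$ is $O(X^{1-\eta/2})$.
\end{prop}

\begin{proof}
Apply Poisson summation modulo~$qM$. The frequency zero gives the main term. By the Chinese remainder theorem, and since $T_\ell(u\xi)=T_\ell(\xi)$ for $\ell\nmid u$, the other frequencies give
$$|r_q|\le X\sum_{\xi\ne0}\Big|\widehat w\Big(\frac{X^{1/4}\xi}{qM}\Big)\Big|\prod_{\ell\mid q}|T_\ell(\xi)|.$$
Consider a range $R\le q<2R$ with $1\le R\le X^{1/2-\eta}$. Put $\theta=\eta/20$ and $Z=RX^{\theta-1/4}$. By the rapid decay of~$\widehat w$, the terms with $|\xi|>Z$ contribute $O_A\big(X^{1-\theta A}(1+Z)^4\big)$ to each~$r_q$, for any $A\ge5$. They are thus negligible.

In the remaining terms put $k=\gcd(q,\xi)$, $q=kq'$ and $\xi=k\zeta$. Since $q$ is squarefree, $\gcd(q,\Disc\xi^*)=k\gcd(q',\Disc\zeta^*)$. By Lemma~\ref{lem:fourier} and the bound $2^{\omega(q)}\ll X^\theta$, their total contribution is
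\begin{equation}\label{eq:gcd}
\ll X^{1+\theta}R^{-3}\sum_{k\le Z}k^2\sum_{0<|\zeta|\le Z/k}\ \sum_{q'\le2R/k}\gcd(q',\Disc\zeta^*).
\end{equation}
If $\Disc\zeta^*\ne0$, the innermost sum is at most $2R/k$ times the number of divisors of $\Disc\zeta^*$, hence $O(X^\theta R/k)$. There are $O((Z/k)^4)$ such~$\zeta$.

If $\Disc\zeta^*=0$, the innermost sum is $O((R/k)^2)$. In this case $\zeta^*=L^2L'$ for non-zero integral linear forms $L,L'$. If $|\zeta|\le B$, their largest coefficients $h,h'$ in absolute value satisfy $h^2h'\ll B$. The number of such $\zeta$ is therefore $\ll\sum_{h\ll\sqrt B}h(B/h^2)^2\ll B^2$, which we use with $B=Z/k$.

In both cases the sum over~$k$ converges. So \eqref{eq:gcd} is
$$\ll X^{1+2\theta}R^{-3}\big(Z^4R+Z^2R^2\big)\ll X^{6\theta}\big(R^2+X^{1/2}R\big)\ll X^{1-\eta+6\theta}.$$
Summing over $O(\log X)$ ranges finishes the proof.
\end{proof}

\subsection{Sieving in a fixed region}

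Let $V^\epsilon=\{F\in V(\RR):\epsilon\Disc F>0\}$. By a {\em test function} we mean a smooth non-negative function with compact support in~$V^\epsilon$. For a test function~$w$ put
$$N(w,X)=\sum_{F\in\calP}w(F/X^{1/4}).$$
Every form contributing to this sum has discriminant $\epsilon ep$ with $p\gg X$.

\begin{prop}\label{prop:fixed}
For every test function $w$,
$$\limsup_{X\to\infty}\frac{\log X}{X}N(w,X)\le\frac{48\,\tau}{\pi^2e\,\varphi(m)}\int w.$$
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:selberg} to the integral forms reducing into~$\calS$, weighted by $w(F/X^{1/4})$, with $A_\ell$ defined by $\ell\mid\Disc F$. Take $g=\rho$, $W=\sigma X\int w$ and $z=X^{1/4-\eta/2}$. For large~$X$, no form contributing to $N(w,X)$ is sifted out. By Proposition~\ref{prop:level} and the bound $3^{\omega(q)}\ll X^{\eta/4}$, the remainder is $O(X^{1-\eta/4})$. Since $1-\rho(\ell)=(1-\ell^{-1})(1-\ell^{-2})$, Lemma~\ref{lem:density} gives
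$$\sigma\mathfrak S=\frac{2\tau}{em}\cdot\frac m{\varphi(m)}\prod_\ell(1-\ell^{-2})=\frac{12\,\tau}{\pi^2e\,\varphi(m)}.$$
The claim follows on letting $\eta$ tend to zero.
\end{proof}

\subsection{Averaging over the group}

Let $G=\{\gamma\in\GL_2(\RR):\det\gamma=\pm1\}$ and $\Gamma=\GL_2(\ZZ)$. Normalise the Haar measure of $G$ so that $\Gamma\backslash G$ has volume~$1$. For a test function $w$ and $\gamma\in G$, put $w_\gamma(F)=w(\gamma^{-1}F)$. This is again a test function, and $\int w_\gamma=\int w$.

Proposition~\ref{prop:fixed} applies to each $w_\gamma$, but not uniformly in~$\gamma$. The next lemma provides the uniform bound needed to integrate it.

\begin{lem}\label{lem:uniform}
Let $w$ be a test function. For all sufficiently large~$X$, we have $N(w_\gamma,X)\ll X/\log X$, where both the threshold for $X$ and the implied constant are independent of $\gamma\in G$.
\end{lem}

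\begin{proof}
The sum only depends on the coset $\Gamma\gamma$. By reduction theory, there is a compact set $\Omega\subset G$ such that every coset meets $\diag(t^{-1},t)\,\Omega$ for some $t\ge1$. For $\gamma$ in this set, the contributing forms satisfy
$$|a|\le Yt^{-3},\qquad|b|\le Yt^{-1},\qquad|c|\le Yt,\qquad|d|\le Yt^3,$$
where $Y=CX^{1/4}$ with a constant $C\ge1$ depending only on~$w$. As the forms in $\calP$ are irreducible, we have $a\ne0$. So there are at most $2Yt^{-3}$ values of~$a$, and we may assume $t^3\le Y$. The box containing $(b,c,d)$ then has volume $W=8Y^3t^3$, and each of its sides has length at least $Y^{2/3}\ge X^{1/6}$.

Fix $a$. For $\ell\nmid ma$, let $A_\ell$ be the set of integral points of the box with $\ell\mid\Disc F$. For $\ell\mid a$ and $\ell\nmid m$, let $A_\ell$ be the set of those with $\ell\mid b$. In both cases, $A_\ell$ is defined by exactly $\ell^2$ residue classes modulo~$\ell$; in the first case these correspond to the polynomials $a(x-r)^2(x-s)$ with $r,s\in\FF_\ell$. In both cases $\ell$ divides $\Disc F$ on~$A_\ell$.

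For $q\le X^{1/6}$, a residue class modulo~$q$ contains $Wq^{-3}\big(1+O(qX^{-1/6})\big)$ points of the box. Hence Theorem~\ref{thm:selberg} applies with $g(q)=1/q$ and $r_q\ll WX^{-1/6}$. Take $z=X^{1/20}$. Since $G$ preserves the discriminant, the contributing forms have $p\gg X$ uniformly in~$\gamma$, so that none of them is sifted out. Their number for the given~$a$ is therefore $O(W/\log X)$. Summing over~$a$ gives $O(Y^4/\log X)$.
\end{proof}

\begin{lem}\label{lem:unfold}
Let $u$ be a smooth non-negative function on~$\RR$ with compact support in $(0,\infty)$. There is a test function $w$ with the following properties.
\begin{enumerate}[(a)]
\item For every $\Gamma$-stable set $\calA$ of integral forms irreducible over~$\QQ$,
$$\sum_{F\in\Gamma\backslash\calA}\frac{u(\epsilon\Disc F/X)}{\#\Stab_\Gamma(F)}=\int_{\Gamma\backslash G}\ \sum_{F\in\calA}w_\gamma(F/X^{1/4})\,d\gamma.$$
\item $\displaystyle\int w\le\frac{\pi^2}{12}c_\epsilon\int u$.
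\end{enumerate}
\end{lem}

\begin{proof}
(a) For $s>0$, the group $G$ acts transitively and with finite stabilisers on the real forms of discriminant~$\epsilon s$. Fix a form $F_0$ of discriminant~$\epsilon$. For a test function~$w_0$, the integral $\int_Gw_0(\gamma^{-1}F)\,d\gamma$ thus depends only on $s=\epsilon\Disc F$, and it is equal to the smooth function
$$u_0(s)=\int_Gw_0(s^{1/4}\gamma^{-1}F_0)\,d\gamma.$$
Choose $w_0$ such that $u_0$ is positive on the support of~$u$, and put $w(F)=w_0(F)\cdot(u/u_0)(\epsilon\Disc F)$. Then
$$\int_Gw(\gamma^{-1}F)\,d\gamma=u(\epsilon\Disc F)$$
for all~$F$. The formula in~(a) follows by splitting $\calA$ into $\Gamma$-orbits and unfolding the integral.

(b) Let $\calA$ be the set of all irreducible integral forms. By Theorem~\ref{thm:forms}(b) and partial summation, the left hand side of~(a) is at most $\big(\frac{\pi^2}{12}c_\epsilon\int u+o(1)\big)X$. The reducible forms have density zero in $V(\ZZ)$, because for every $\ell$ they avoid the irreducible forms over~$\FF_\ell$, which make up at least $1/8$ of $V(\FF_\ell)$. So for fixed~$\gamma$ the inner sum on the right hand side, divided by~$X$, tends to $\int w$. Fatou's lemma gives~(b).
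\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}.]
Let $u$ and $w$ be as in Lemma~\ref{lem:unfold}. By part~(a) of that lemma and the discussion after Theorem~\ref{thm:forms},
$$\sum_pn(p)\,u(ep/X)\le\int_{\Gamma\backslash G}N(w_\gamma,X)\,d\gamma.$$
Multiply by $(\log X)/X$. By Lemma~\ref{lem:uniform}, the integrand is then uniformly bounded, on a space of volume~$1$. So the limit superior of the integrals is at most the integral of the limit superior. Proposition~\ref{prop:fixed} and Lemma~\ref{lem:unfold}(b) yield
$$\limsup_{X\to\infty}\frac{\log X}X\sum_pn(p)\,u(ep/X)\le\frac{48\,\tau}{\pi^2e\,\varphi(m)}\cdot\frac{\pi^2}{12}c_\epsilon\int u=\frac{4c_\epsilon\tau}{e\,\varphi(m)}\int u.$$
Replace $X$ by $eX$, and choose $u\ge1$ on $[1/2,1]$ with $\int u$ arbitrarily close to~$1/2$. We obtain
$$\sum_{X/2<p\le X}n(p)\le\big(4c_\epsilon\tau+o(1)\big)\frac{X/2}{\varphi(m)\log X}.$$
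Now sum this over the intervals $(X/2^{j+1},X/2^j]$ with $j\ge0$ and $X/2^j\ge X/(\log X)^2$. The remaining primes contribute $O(X/(\log X)^2)$ by Theorem~\ref{thm:forms}(b). This proves the theorem.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Application to a question of Howe and Joshi}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Fix one of the eight classes~$a$. All of them are congruent to $7$ modulo~$8$. For each sign~$\epsilon$ we use Set-up~\ref{setup:count} with $m=504$, $\delta=\epsilon a$ and the following sets $S_\epsilon$ and~$I_\epsilon$. Put $S_{+1}=\emptyset$ and $S_{-1}=\{2\}$. Let $I_\epsilon\subseteq\{3,7\}$ contain $3$ exactly when $\delta\equiv4$ or $7\pmod9$, and contain $7$ exactly when $\delta\equiv4\pmod7$. In each case $\delta$ is a square at the chosen primes, as required. Explicitly:
$$\begin{array}{c|c|c||c|c}
a&a\bmod9&a\bmod7&I_{+1}&I_{-1}\\ \hline\hline
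31,\ 367&4,\ 7&3&\{3\}&\{7\}\\
95,\ 263&5,\ 2&4&\{7\}&\{3\}\\ \hline
151,\ 319&7,\ 4&4&\{3,7\}&\emptyset\\
311,\ 479&5,\ 2&3&\emptyset&\{3,7\}
\end{array}$$
Denote the two counting functions by $n_{+1}$ and~$n_{-1}$. If a prime $p\equiv a\pmod{504}$ is the conductor of a curve~$E$, then by Theorem~\ref{thm:local} the field $K_E$ is counted by $n_\epsilon(p)$, where $\epsilon$ is the sign of the discriminant of~$E$. Thus $n_{+1}(p)+n_{-1}(p)\ge1$.

Note that $c_\epsilon(1/3)^{\#S_\epsilon}=1/6$ for both signs. By Theorem~\ref{thm:count} and the prime number theorem for arithmetic progressions, the conductors have upper density at most
\begin{equation}\label{eq:bound}
\frac46\Big((2/3)^{\#I_{+1}}+(2/3)^{\#I_{-1}}\Big)
\end{equation}
among the primes $p\equiv a\pmod{504}$. In the first two rows of the table this is $\frac46(\frac23+\frac23)=\frac89$, and in the last two it is $\frac46(1+\frac49)=\frac{26}{27}$. This proves (a) and~(b). As $\varphi(504)=144$, the primes that are not conductors have lower density at least
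$$\frac1{144}\Big(\frac49+\frac4{27}\Big)=\frac1{243}$$
among all primes.
\end{proof}

\begin{rem}\label{rem:needed}
All three parts of Theorem~\ref{thm:local} are needed. Without (b) and~(c), the bound~\eqref{eq:bound} becomes~$4/3$. With only one of them it is at best~$10/9$, and without~(a) it is at best~$14/9$. There is also little room in the sieve: a level of distribution $\vartheta$ replaces the factor $4$ by $2/\vartheta$, so that the argument requires $\vartheta>4/9$.
\end{rem}

\begin{rem}\label{rem:limit}
The Cohen--Lenstra heuristics suggest that a positive proportion of the primes $p\equiv7\pmod8$ admit a cubic field with all the properties in Theorem~\ref{thm:local}. One therefore cannot expect to prove the density zero conjecture of~\cite{HJ} merely by improving Theorem~\ref{thm:count}.
\end{rem}

\subsection{Application to class groups and cubic polynomials}

\begin{proof}[Proof of Corollary~\ref{cor:class}.]
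The class group of $\ZZ[\frac12,\sqrt{-p}]$ is the quotient of the class group of $\QQ(\sqrt{-p})$ by the classes of the two primes above~$2$. If its order is divisible by~$3$, then $\QQ(\sqrt{-p})$ has an unramified cyclic cubic extension in which these primes split. By class field theory, this extension is the Galois closure of a cubic field of discriminant~$-p$, in which $2$ then splits completely. Theorem~\ref{thm:count} with $\epsilon=-1$, $m=24$, $\delta\in\{1,17\}$, $S=\{2\}$ and $I=\emptyset$ bounds the upper density of these~$p$ by $4\cdot\frac12\cdot\frac13=\frac23$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monic}.]
Let $f\in\ZZ[x]$ be a monic cubic of discriminant $-p$, with $p\equiv a\pmod{72}$. If $f=(x-r)h(x)$ in $\ZZ[x]$, then $-p=h(r)^2\big(h'(r)^2-4h(r)\big)$. This forces $h(r)=\pm1$ and $p\le4$, which is absurd. So $f$ defines a cubic field of discriminant~$-p$. We have $-p\equiv1\pmod8$ and $-p\equiv7$ or $1\pmod9$, so $2$ and $3$ are inert in this field by Lemma~\ref{lem:inert}. Theorem~\ref{thm:count} with $\epsilon=-1$, $m=72$, $\delta=-a$, $S=\emptyset$ and $I=\{2,3\}$ bounds the upper density of these~$p$ by $4\cdot\frac12\cdot\frac49=\frac89$.
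\end{proof}

\section{Examples}\label{sec:examples}

The following examples illustrate Theorems \ref{thm:local} and~\ref{thm:main}. They are not used in the proofs.

\subsection{A prime excluded by the condition at $2$}

Let $p=31$. There is no cubic field of discriminant~$124$, since the smallest discriminant of a non-cyclic totally real cubic field is~$148$. The only cubic field of discriminant~$-31$ is defined by $x^3+x+1$, and $2$ is inert in it. Theorem~\ref{thm:local}(a) thus recovers the fact that $31$ is not a conductor, although $\QQ(\sqrt{-31})$ has class number~$3$.

\subsection{A field excluded by the condition at $3$}

The form $4x^3+3x^2y-xy^2+6y^3$ is irreducible modulo~$5$ and has discriminant~$-p$, where $p=17471\equiv7\pmod8$ is prime. It reduces to $xy(x+y)$ modulo~$2$, so the corresponding field satisfies condition~(a) of Theorem~\ref{thm:local}. It reduces to $x(x-y)(x+y)$ modulo~$3$, while $-p\equiv7\pmod9$. By condition~(b), this field is not $K_E$ for any curve $E$ of conductor~$p$.

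\subsection{A conductor in one of the eight classes}

The curve $y^2+xy=x^3-4x+1$ has prime discriminant $3391\equiv367\pmod{504}$, and hence conductor~$3391$. So the congruences in Theorem~\ref{thm:main} do not by themselves prevent a prime from being a conductor. Here $3391\equiv7\pmod9$, and the polynomial $4x^3+x^2-16x+4$ is irreducible modulo~$3$, in agreement with Theorem~\ref{thm:local}(b).

\end{document}
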